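\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{sublemma}{}[theorem]
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\F}{\mathbb F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Unavoidable flats over arbitrary fields]{Unavoidable flats in matroids representable over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A class of matroids is hereditary if it is closed under restriction to flats. We prove that an infinite hereditary class of simple representable matroids with finitely many members of each rank contains all free matroids, or all projective geometries over some finite field, or all affine geometries over some finite field. No condition is placed on the fields of representation. We also determine the unavoidable flats of triangle-free matroids in each fixed characteristic. Both results are cases of a conjecture of Geelen. The proofs use an inverse form of the Szemer\'edi--Trotter theorem, which finds finite sublines in planar point sets with many rich lines.
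\end{abstract}

\maketitle

\section{Introduction}

For matroid terminology we refer to \cite{oxley}. All matroids are finite, and \textbf{representable} means representable over at least one field. A class of matroids is \textbf{hereditary} if it is closed under isomorphism and under restriction to flats.

Oxley and Singh \cite{os} carried cographs over to binary and ternary matroids, with flats in the role of induced subgraphs. Their comatroids form a hereditary class whose simplest members are the free matroids, the projective geometries, and the affine geometries. The simplest cographs are the complete and the edgeless graphs, and Ramsey's theorem says that every infinite hereditary class of graphs contains one of these two families. Comatroids depend on a fixed ambient geometry, but the corresponding question about unavoidable flats makes sense for all matroids.

Call a flat \textbf{classical} if the restriction to it is free, or is a projective or affine geometry over a finite field. Geelen and Kroeker \cite{gk} proved the next result for prime $q$. The general case is due to Geelen, Kroeker, and Nelson \cite{gkn}.

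\begin{theorem}\label{gkn}
For each prime power $q$ and positive integer $k$, every simple $GF(q)$-representable matroid of sufficiently large rank has a classical flat of rank $k$.
\end{theorem}

Here the required rank depends on $q$. Geelen has conjectured that the field plays no part beyond bounding the lengths of lines (see \cite[Conjecture~1.2]{ge}).

\begin{conjecture}\label{wild}
For all integers $k,\ell\ge2$, every simple matroid of sufficiently large rank whose lines have at most $\ell$ elements has a classical flat of rank $k$.
\end{conjecture}

In characteristic zero, large independent flats always exist. This follows from Hansen's theorem \cite{hansen} for real matroids, and from the work of Barak, Dvir, Wigderson, and Yehudayoff \cite{bdwy} in general. Ge \cite{ge} recently obtained the conclusion of Conjecture~\ref{wild} for matroids that exclude a fixed uniform minor, by finding a large flat that is representable over a field of bounded order. These results do not reach classes that need arbitrarily large fields of positive characteristic and have all uniform minors.

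We prove two cases of Conjecture~\ref{wild} that cover such classes. In the first, the field is arbitrary and flats of every rank are bounded in size, by a function that may grow as fast as one likes.

\begin{theorem}\label{main_bounded}
For each function $f:\mathbb N\to\mathbb N$ and positive integer $k$, there is an integer $n$ with the following property. If $M$ is a simple representable matroid of rank at least $n$, and every rank-$i$ flat of $M$ has at most $f(i)$ elements for all $i$, then $M$ has a classical flat of rank $k$.
\end{theorem}

This gives Ramsey's theorem for hereditary classes of representable matroids.

\begin{corollary}\label{cor_hereditary}
Let $\mathcal M$ be a hereditary class of simple representable matroids that has, up to isomorphism, infinitely many members but only finitely many of each rank. Then $\mathcal M$ contains all free matroids or, for some prime power $q$, contains all projective geometries over $GF(q)$ or all affine geometries over $GF(q)$.
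\end{corollary}

The finiteness hypothesis excludes no representable minor. Indeed, doubling each element in series turns any representable matroid into one in which every set of rank $i$ has at most $2i$ elements. The three outcomes are also those in the classification of infinite, locally finite, homogeneous geometries due to Cherlin and Zilber (see Evans \cite{evans}). In Corollary~\ref{cor_hereditary}, representability takes the place of homogeneity.

Our second main result is the case $\ell=2$ of Conjecture~\ref{wild} in each characteristic. It places no bound on the order of the field or on the sizes of flats of rank above two.

\begin{theorem}\label{main_triangle}
For each prime $p$ and positive integer $k$, there is an integer $n$ with the following property. Let $M$ be a simple triangle-free matroid of rank at least $n$ that is representable over a field of characteristic $p$. Then either $M$ has an independent flat of rank $k$, or $p=2$ and $M$ has a flat isomorphic to $AG(k-1,2)$.
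\end{theorem}

Conjecture~\ref{wild} itself remains open, even for representable matroids.

A matroid with no large independent flat has many short circuits. Over a fixed finite field, many of these circuits have the same coefficients, so additive combinatorics applies. Bhattacharyya, Dvir, Saraf, and Shpilka \cite{bdss} used this observation for Sylvester--Gallai configurations. Over an arbitrary field, the coefficients might all be different, and our main task is to show that they are not.

Section~\ref{prelim} contains preliminaries. In Section~\ref{rich}, we show that if a planar point set has many rich lines, then most of these lines meet it mainly in a subline over a finite subfield. This builds on Lewko's proof \cite{lewko} of the Szemer\'edi--Trotter theorem over arbitrary fields; see also Miao and Xie \cite{mx}. In Section~\ref{coeff}, we apply that result in random contractions to control the coefficients of circuits. Theorem~\ref{main_bounded} and Corollary~\ref{cor_hereditary} are proved in Section~\ref{bounded}, and Theorem~\ref{main_triangle} in Section~\ref{triangle}.

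\section{Preliminaries}\label{prelim}

We use four results from additive combinatorics. The first is a standard form of the Balog--Szemer\'edi--Gowers theorem \cite[Section~2.5]{tv}.

\begin{theorem}\label{bsg}
Let $A$ and $B$ be subsets of an abelian group, each of size at most $N$, and let $K\ge2$. Suppose that $G\subseteq A\times B$ has at least $N^2/K$ members and that $a+b$ takes at most $N$ values on $G$. Then $A$ has a subset $A'$ with $|A'|\ge K^{-C}N$ and $|A'+A'|\le K^C|A'|$, where $C$ is an absolute constant.
\end{theorem}

Part (i) of the next theorem is due to Green and Ruzsa \cite{gr}, and part (ii) to Gowers, Green, Manners, and Tao \cite{ggmt}.

\begin{theorem}\label{freiman}
Let $A$ be a finite non-empty subset of an abelian group with $|A+A|\le K|A|$, where $K\ge2$.
\begin{enumerate}
\item There are a finite subgroup $H$ and a generalized arithmetic progression $P$ of dimension at most $C(K)$ such that $A\subseteq P+H$ and $|P+H|\le C(K)|A|$.
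\item If the group is a vector space over $GF(p)$, then $A$ is covered by at most $K^{C(p)}$ cosets of a subgroup of order at most $|A|$.
\end{enumerate}
\end{theorem}

The third result was proved by Furstenberg and Katznelson \cite{fk}. The fourth was proved by Blasiak et al.\ \cite{bccgnsu}, using the method of Croot, Lev, and Pach and of Ellenberg and Gijswijt.

\begin{theorem}\label{fk}
For fixed $q$ and $\delta>0$, and all large $d$, every subset of $GF(q)^d$ of density at least $\delta$ contains an affine line.
\end{theorem}

\begin{theorem}\label{slice}
For each prime $p$, there is $\gamma>0$ with the following property. Let $(a_i,b_i,c_i)$, for $1\le i\le m$, be triples in a finite vector space $W$ over $GF(p)$ such that $a_h+b_i+c_j=0$ precisely when $h=i=j$. Then $m\le3|W|^{1-\gamma}$.
\end{theorem}

From now on, $\F$ is an algebraically closed field and $X$ is a set of $N\ge1$ vectors in a vector space over $\F$. Unless we say that $X$ is simple, it may contain zero and parallel vectors. Let $\Gamma(d)$ be the largest number of elements of $X$ in a subspace of dimension at most $d$. We call $X$ \textbf{$r$-spread} if $\Gamma(r)\le N/r$.

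\begin{lemma}\label{spread}
If $X$ is simple, has rank at least $kr+2^kr^2$, and has no independent flat of rank $k$, then some non-empty flat of $X$ is $r$-spread.
\end{lemma}

\begin{proof}
Suppose not, and let $F_0=X$. For $1\le i\le k$, choose a flat $G_i\subseteq F_{i-1}$ of rank at most $r$ with $|G_i|>|F_{i-1}|/r$. Then choose a flat $F_i\subseteq F_{i-1}$ of largest rank that is skew to $G_i$. The spans of the $G_i$ form a direct sum, and $|G_i|>2^kr$ for all $i$.

Every transversal $(g_1,\dots,g_k)$ of $G_1,\dots,G_k$ is independent, so it spans a further element $y$ of $X$. For at least a $2^{-k}$ fraction of the transversals, the expression for $y$ has the same support $S$, and $|S|\ge2$. The vector $y$ determines $g_i$ for each $i\in S$. Let $i<j$ be the two least members of $S$. All these vectors $y$ lie in $F_{i-1}$, so $|F_{i-1}|\ge2^{-k}|G_i||G_j|>|F_{i-1}|$, a contradiction.
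\end{proof}

A \textbf{$j$-system} on $X$ is a set of tuples $(x_0,\dots,x_j)\in X^{j+1}$ such that the entries of each tuple form a $(j+1)$-element circuit, and no two tuples agree in $j$ positions. Thus any $j$ entries of a member determine the remaining one.

\begin{lemma}\label{packing}
Let $\mathcal T$ be a set of $(j+1)$-tuples from $X$, each forming a circuit. Suppose that, for at least $\delta N^j$ independent tuples $(x_1,\dots,x_j)$, at least a $\theta$ fraction of the elements $y$ of $X$ in their span satisfy $(y,x_1,\dots,x_j)\in\mathcal T$. Then $\mathcal T$ contains a $j$-system with at least $\theta\delta N^j/(j+1)$ members.
\end{lemma}

\begin{proof}
Take a maximal $j$-system $\cC\subseteq\mathcal T$. Let $Z$ be a subspace that contains $t$ elements of $X$ and is the span of $u$ of the given tuples. At least $\theta tu$ members of $\mathcal T$ span $Z$. Each agrees in at least $j$ positions with a member of $\cC$, which also spans $Z$. A member of $\cC$ accounts for at most $(j+1)t$ of them. So at least $\theta u/(j+1)$ members of $\cC$ span $Z$, and we sum over $Z$.
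\end{proof}

The main theorems will be proved by studying a sequence of counterexamples. When $X=X_n$ is a sequence, the field may depend on $n$, asymptotic notation refers to $n\to\infty$, and we pass to subsequences freely. The sequence is \textbf{spread} if $\Gamma(d)=o(N)$ for each fixed $d$. In that case, almost all tuples of any fixed length are independent. A $j$-system is \textbf{dense} if it has $\Omega(N^j)$ members.

\begin{lemma}\label{glue}
Let $\cC$ be a dense $j$-system on a spread sequence, where $j\ge2$. For members $(x_0,\dots,x_j)$ and $(x^*_0,\dots,x^*_j)$ with $x_j=x_j^*$, form the tuple $(x_0,\dots,x_{j-1},x^*_0,\dots,x^*_{j-1})$. Those tuples that are circuits form a dense $(2j-1)$-system.
\end{lemma}

\begin{proof}
There are at least $|\cC|^2/N=\Omega(N^{2j-1})$ pairs of members with $x_j=x_j^*$. If one entry of the new tuple is omitted, the intact half determines $x_j$, and so the whole pair is determined. In particular, for all but $o(N^{2j-1})$ of the pairs, the entries other than $x_0^*$ are independent. Eliminating $x_j$ then expresses $x_0^*$ in terms of them with all coefficients non-zero.
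\end{proof}

\begin{lemma}\label{first_system}
A spread sequence of simple sets with no independent flat of rank $k$ has a dense $j$-system for some $j\ge3$.
\end{lemma}

\begin{proof}
Each independent $k$-tuple has a minimal subtuple that is not a flat. Hence, for some $j$ with $2\le j\le k$, there are $\Omega(N^j)$ independent $j$-tuples that are not flats although their proper subtuples are. Every further element of the span of such a tuple completes it to a circuit. Apply Lemma~\ref{packing} with $\theta=1/(j+1)$, followed by Lemma~\ref{glue} if $j=2$.
\end{proof}

\section{Rich lines}\label{rich}

Suppose that $GF(q)$ is a subfield of $\F$. A \textbf{$GF(q)$-subline} of a line over $\F$ is the image of $GF(q)\cup\{\infty\}$ under a projective isomorphism onto that line. In this section, implied constants are absolute.

\begin{theorem}\label{planar}
There is a constant $C$ with the following property. Let $P$ be a set of $m$ points in $\F^2$, let $B\ge C$, and let $\cL$ be the set of lines containing at least $B$ points of $P$. After at most
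\[C\bigl(m^2B^{-11/5}+m/B\bigr)\]
lines are discarded from $\cL$, each remaining line $\ell$ can be given a $GF(q_\ell)$-subline $\Sigma_\ell$, with $q_\ell\le8m/B$, so that each point of $\F^2$ lies in $\ell-\Sigma_\ell$ for at most $CmB^{-8/5}$ of the remaining lines.
\end{theorem}

Choose coordinates so that each $\ell\in\cL$ has an equation $y+s_\ell x=t_\ell$. We work in the ring $\F[x,y,s]=\F[x,s,t]$, where $t=y+sx$. When a polynomial $f$ is written in $x,s,t$, its \textbf{degree} is its total degree in $s,t$, and its \textbf{height} is its degree in $x$. We say that $f$ \textbf{covers} a point $(x_0,y_0)$ if substituting $x=x_0$ and $y=y_0$ gives zero in $\F[s]$. A point covered by a product is covered by one of the factors.

The next lemma is a dual form of the interpolation and multiplicity arguments in \cite{lewko}.

\begin{lemma}\label{interpolate}
Let $h\ge1$ be real.
\begin{enumerate}
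\item Some non-zero polynomial of height at most $h$ and degree at most $2m/h$ covers every point of $P$.
\item Let $f$ and $g$ be non-zero and coprime, with heights at most $h$ and degrees $d_1$ and $d_2$. At most $d_1d_2/h$ lines of $\cL$ contain $2h$ or more points that are covered by both.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $d=\lfloor2m/h\rfloor$. There are $(\lfloor h\rfloor+1)(d+1)(d+2)/2$ coefficients. This exceeds $m(d+1)$, which bounds the number of linear conditions.

For (ii), let $\ell$ be such a line. The coefficient of $\tau^i$ in $f(x,s_\ell+\tau,t_\ell+x\tau)$ is a polynomial in $x$ of degree at most $h+i$. It vanishes at the $x$-coordinate of each covered point of $\ell$, so it is zero when $i<h$. The same holds for $g$. Regard $f=0$ and $g=0$ as curves in the $(s,t)$-plane over $\F(x)$. They have no common component, and both equations lie in the ideal
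\[\bigl(t-t_\ell-x(s-s_\ell),\ (s-s_\ell)^{\lceil h\rceil}\bigr).\]
So the curves meet at $(s_\ell,t_\ell)$ with multiplicity at least $h$. Now apply B\'ezout's theorem.
\end{proof}

In characteristic zero, one would next compare a polynomial with its derivative. The subfield comes from the case in which that derivative vanishes. Powers of the Frobenius map arise in a similar way in the theory of St\"ohr and Voloch \cite{sv}.

\begin{proof}[Proof of Theorem~\ref{planar}]
Put $b=B^{1/5}$, $d=8m/B$, and $B'=B/(4b)$. Take $C$ large enough that $b\le B'/4$ and $B'\ge8$.

By Lemma~\ref{interpolate}(i), $P$ is covered by a polynomial of height at most $B/4$ and degree at most $d$. It is also covered by one of height at most $b$ and degree at most $2m/b$. Their greatest common divisor $g$ has height at most $b$ and degree at most $d$. A point of $P$ not covered by $g$ is covered by both cofactors. By Lemma~\ref{interpolate}(ii), only $O(m^2/(bB^2))$ lines contain $B/2$ or more such points. Discard them.

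The factors of $g$ of height zero cover at most $d$ points in all. Counting pairs shows that only $O(d^2/B^2)$ lines contain $B/4$ or more of these points. Discard these lines too. There are at most $b$ irreducible factors of positive height, so we can assign each remaining line to such a factor $f$ that covers at least $B'$ of its points in $P$.

If $f\in\F[x,y]$, then $f$ has total degree at most $b<B'$, so it is the equation of any line assigned to it. Such factors account for at most $b$ lines. Each of these lines has at least $B/2$ points of $P$ on none of the others, so there are at most $2m/B$ of them. Discard them.

Now fix a factor $f\notin\F[x,y]$. It suffices to give sublines to all but $O(b^3m^2/B^3)$ of the lines assigned to $f$, so that each point lies in $\ell-\Sigma_\ell$ for $O(bm/B^2)$ of these lines. Summing over the at most $b$ factors then gives the theorem.

Let $q$ be the largest power of the characteristic such that $f\in\F[x,y,s^q]$, with $q=1$ in characteristic zero. Then $q\le d$.

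\begin{sublemma}\label{large_q}
We may assume that $q>B'/4$.
\end{sublemma}

Let $f'$ be the coefficient of $\tau^q$ in $f(x,y,s+\tau)$. This is the derivative of $f$ with respect to $s^q$, so it is non-zero and coprime to $f$. It covers every point that $f$ covers, and it has degree at most $d$ and height at most $b+q$. If $q\le B'/4$, then Lemma~\ref{interpolate}(ii), with $h=B'/2$, shows that at most $2d^2/B'=O(bm^2/B^3)$ lines are assigned to $f$. We discard them. This proves \ref{large_q}.

Thus $\F$ has characteristic $p>0$. Put $D=d/q=O(bm/B^2)$, and let $\zeta=(\zeta_1,\zeta_2)$ be a pair of variables.

\begin{sublemma}\label{twist}
We have $f=H(s^q,t^q;x,y)$ for an irreducible polynomial $H(\zeta;x,y)$ of degree at most $D$ in $\zeta$ and of degree $e$ in $x,y$, where $1\le e\le b$. Some partial derivative of $H$ in $\zeta$ is non-zero, and so is some partial derivative in $x,y$.
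\end{sublemma}

As $y^q=t^q-s^qx^q$, we can write $f=\sum a_{ij}(s^q,t^q)x^iy^j$ with $j<q$. Consider any non-zero expression of this kind, and let $e$ be the largest value of $i+j$ that occurs. On substituting $y=t-sx$, the coefficient of $x^e$ is $\sum_{i+j=e}a_{ij}(s^q,t^q)(-s)^j$. This is non-zero, since the exponents $j$ are distinct modulo $q$. So the expression is unique, and $e$ is the height.

Applying uniqueness to each homogeneous part in $s,t$ gives $\deg a_{ij}\le D$. Uniqueness also shows that a proper factorization of $H=\sum a_{ij}(\zeta)x^iy^j$ would give one of $f$. If both derivatives in $\zeta$ vanished, then $f$ would lie in $\F[x,y,s^{pq}]$. If both derivatives in $x,y$ vanished, then $f$ would be a $p$-th power. Hence \ref{twist} holds.

For a line $\ell\in\cL$, let $\zeta_\ell=(s_\ell^q,t_\ell^q)$. If $\ell$ is assigned to $f$, then $H(\zeta_\ell;\cdot)$ vanishes at more than $b$ points of $\ell$, and hence on all of $\ell$. For a point $z=(x_0,y_0)$, let $z^*$ be the line $\zeta_2=y_0^q+x_0^q\zeta_1$. Then $z\in\ell$ if and only if $\zeta_\ell\in z^*$.

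\begin{sublemma}\label{few_zeros}
A non-zero polynomial $E(\zeta)$ of degree at most $\Delta$ vanishes at $\zeta_\ell$ for at most $3m\Delta/B$ lines $\ell\in\cL$.
\end{sublemma}

At most $\Delta$ points $z\in P$ are such that $E$ vanishes on $z^*$, and each lies on at most $2m/B$ lines of $\cL$. Every other point of $P$ lies on at most $\Delta$ lines with $E(\zeta_\ell)=0$. Counting incidences gives \ref{few_zeros}.

Let $K$ be the algebraic closure of $\F(\zeta)$. We homogenize $H$ in $x,y$ and regard it as a ternary form of degree $e$.

\begin{sublemma}\label{splits}
We may assume that $H$ is a product of distinct linear forms over $K$.
\end{sublemma}

For $v\in\F^3$, the expression $H(\zeta;\xi\times v)$ is a form of degree $e$ in $\xi$. The common projective zeros of these forms are the lines on which $H$ vanishes. Suppose there are none over $K$. Then three general $\F$-linear combinations of the forms have no common zero, so their resultant is a non-zero polynomial in $\zeta$. It has degree at most $3e^2D$ and vanishes at $\zeta_\ell$ for every line assigned to $f$. By \ref{few_zeros}, there are $O(b^3m^2/B^3)$ such lines, and we discard them.

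Otherwise, $H$ has a linear factor over $K$. Since $H$ is irreducible over $\F(\zeta)$, its factors over $K$ are conjugate, so all are linear. They are distinct because $H$ is coprime to one of its derivatives in $x,y$. This proves \ref{splits}.

Let $H'$ be a non-zero partial derivative of the form $H$ in $\zeta$. It is coprime to $H$. Choose a general basis $v_0,v_1,v_2$ of $\F^3$, and let $E(\zeta)$ be the product of the following:
\begin{enumerate}
\item $H(\zeta;v_0)$;
\item the discriminants in $T$ of $H(\zeta;Tv_0+v_1)$ and $H(\zeta;Tv_0+v_2)$; and
\item the resultant of the restrictions of $H$ and $H'$ to the line through $v_0$ and $v_1$.
\end{enumerate}
Then $E$ is non-zero and has degree $O(bD)$. By \ref{few_zeros}, we may discard the lines with $E(\zeta_\ell)=0$.

Let $\ell$ be a remaining line assigned to $f$. By Hensel's lemma, all roots of the two polynomials in (ii) lie in the power series ring $\F[[\zeta-\zeta_\ell]]$. A linear factor of $H$ that takes the value $1$ at $v_0$ takes the negatives of such roots as its values at $v_1$ and $v_2$. So $H=L_1\cdots L_e$, where the linear forms $L_i$ have coefficients in this ring. One of them defines $\ell$ when $\zeta=\zeta_\ell$. In affine coordinates, we may take it to be $L_1=y+\alpha(\zeta)x-\beta(\zeta)$.

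For $i\in\{1,2\}$, let $A_i(x)$ be the value of $\partial L_1/\partial\zeta_i$ at $\zeta_\ell$. It has degree at most one. By (iii), $H'(\zeta_\ell;\cdot)$ does not vanish on $\ell$, so $A_1$ and $A_2$ are not both zero. Hence
\[\Theta_\ell(x)=A_1(x)+x^qA_2(x)\]
is a non-zero polynomial.

\begin{sublemma}\label{subline}
The points of $\ell$ whose $x$-coordinates are roots of $\Theta_\ell$ lie in a $GF(q)$-subline $\Sigma_\ell$.
\end{sublemma}

This is clear if there are at most two distinct roots, as there are when $A_1$ and $A_2$ are linearly dependent. Otherwise, each root satisfies $x^q=\mu(x)$, where $\mu=-A_1/A_2$ is a M\"obius transformation. Let $\nu$ be a M\"obius transformation sending three roots to $0,1,\infty$, and obtain $\nu'$ by raising its coefficients to the $q$-th power. Each root satisfies $\nu(x)^q=\nu'\mu\nu^{-1}(\nu(x))$. Thus $\nu'\mu\nu^{-1}$ fixes $0,1,\infty$ and is the identity. So $\nu$ sends every root into $GF(q)\cup\{\infty\}$, proving \ref{subline}.

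Finally, fix a point $z=(x_0,y_0)$ on some remaining line assigned to $f$. As $\zeta$ ranges over $z^*$, the Taylor coefficients of $H(\zeta;\cdot)$ at $z$ are polynomials of degree at most $D$, not all zero. So the multiplicity of $H(\zeta;\cdot)$ at $z$ takes its generic value at all but at most $D$ points of $z^*$.

Suppose that $z\in\ell$ and that $\zeta_\ell$ is not one of these exceptions. Substitute $\zeta=\zeta_\ell+\tau(1,x_0^q)$. The generic multiplicity is the number of $L_i$ that vanish at $z$ identically in $\tau$. The multiplicity at $\zeta_\ell$ is the number that vanish at $z$ when $\tau=0$. These numbers are equal, so $L_1$ vanishes at $z$ identically. Its coefficient of $\tau$ is $\Theta_\ell(x_0)$, and therefore $z\in\Sigma_\ell$. Thus $z$ lies in $\ell-\Sigma_\ell$ for at most $D$ of the lines, as required.
\end{proof}

Contraction creates parallel classes of different sizes, so we need a weighted version. Let $w$ be a finitely supported probability measure on the projective plane over $\F$. Given $\theta$ and $L$, call a line $\ell$ \textbf{diffuse} if $0<w(\ell)\le1/L$ and its points of weight at most $w(\ell)/L$ have total weight at least $\theta w(\ell)$.

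\begin{corollary}\label{weighted}
For each $\theta>0$, there is $L$ such that, for all $\F$ and $w$, one can choose a set $\Sigma_\ell$ for each diffuse line $\ell$ so that
\[\sum_{\ell\ \mathrm{diffuse}}w(\ell)\,w(\ell-\Sigma_\ell)\le\theta,\]
and each $\Sigma_\ell$ is empty or is a $GF(q)$-subline of $\ell$ with $q\le w(\ell)^{-2}$.
\end{corollary}

\begin{proof}
Take $L=2^J$ with $J$ large in terms of $\theta$. Work in an affine chart containing the support of $w$. Let $P_h$ be the set of points with weight in $(2^{-h-1},2^{-h}]$, and let $\mu_h=w(P_h)$. A diffuse line $\ell$ has weight in $(2^{-i-1},2^{-i}]$ for some $i\ge J$.

For fixed $i$, consider first the lines whose points of weight at most $2^{-4i}$ carry at least $\theta w(\ell)/2$. These sets of points have measure at least $a=\theta2^{-i-2}$, and any two meet in measure at most $2^{-4i}\le a^2/2$. By inclusion--exclusion, there are at most $2/a$ of them. We take $\Sigma_\ell$ empty for these lines. They contribute $O(2^{-i}/\theta)$ to the sum.

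We may assume that $\sum_{j\ge J}2j^{-2}\le\theta/2$. For every other diffuse line, we can then choose $j$ with $J\le j\le3i$ and $w(\ell\cap P_{i+j})\ge2j^{-2}w(\ell)$. Call $(i,j)$ the type of $\ell$. Such a line contains at least $B=2^j/j^2$ points of $P_{i+j}$, and $m=|P_{i+j}|\le2^{i+j+1}\mu_{i+j}$.

Apply Theorem~\ref{planar} for each type, taking $\Sigma_\ell$ empty for discarded lines. The fields have order at most $8m/B\le144i^22^i\le4^i$, as required. The lines of type $(i,j)$ contribute at most
\[4^{-i}C\bigl(m^2B^{-11/5}+m/B\bigr)+2^{-i}CmB^{-8/5}
=O\bigl(\mu_{i+j}(j^52^{-j/5}+i^22^{-i})\bigr).\]
Since $\sum_h\mu_h=1$, the total of all contributions tends to zero as $J\to\infty$.
\end{proof}

\section{Coefficients of circuits}\label{coeff}

For a member $c=(x_0,\dots,x_j)$ of a $j$-system, define non-zero scalars $\lambda_i(c)$ by
\[x_0=\lambda_1(c)x_1+\dots+\lambda_j(c)x_j.\]
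For $Q\ge1$, let $\Lambda(Q)$ consist of $1$ and the non-zero elements of all subfields of $\F$ of order at most $Q$. This set is closed under inversion and has at most $Q^2$ elements.

Let $U$ be a subspace. A \textbf{$U$-fibre} is a non-empty set $X\cap(Z-U)$, where $Z\supset U$ is a subspace with $\dim Z/U=1$. A \textbf{$U$-line} is a set $X\cap(Z-U)$ with $\dim Z/U=2$ that contains at least two $U$-fibres. These are the points and lines obtained by contracting $U$. Two elements of $X$ that are independent modulo $U$ lie in a unique $U$-line.

\begin{lemma}\label{key}
For each $j\ge3$ and $0<\eps\le1$, there is $r$ with the following property. Let $\cC$ be a $j$-system on an $r$-spread set $X$, and let $\Lambda=\Lambda(\Gamma(r)^\eps)$. For all but $\eps N^j$ members $c$ of $\cC$, at least $N^{j-2}/r$ members $c'$ have the same entries $x_0,x_1$ as $c$ and satisfy $\lambda_1(c')/\lambda_1(c)\in\Lambda$.
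\end{lemma}

\begin{proof}
Put $\beta=\eps^2/100$ and $\theta=\eps\beta^2/20$, and take $L$ from Corollary~\ref{weighted}. Choose integers $s\ge32L/(\eps\beta^2)$ and $J\ge2/(\eps\beta)$. Let $n_0=2+(J+1)s(j-2)$, and take $r\ge\max\{n_0,2s^2\}/\beta$.

A \textbf{block} is a member of $X^{j-2}$. Write the members of $\cC$ as $(x,y,z,u)$, where $u$ is a block. For such a member, say that $(x,y)$ is \textbf{linked} by $u$, and denote $z$ and $\lambda_1$ by $z(x,y,u)$ and $\lambda(x,y,u)$. For fixed $u$, any two of $x,y,z$ determine the third.

Call $u$ \textbf{rare} for $(x,y)$ if it links $(x,y)$ and the corresponding member of $\cC$ fails the conclusion of the lemma. Call $(x,y)$ \textbf{wild} if at least an $\eps/2$ fraction of all blocks are rare for it. It suffices to show that at most $\eps N^2/2$ pairs are wild.

Choose the following uniformly and independently: elements $x,y\in X$; lists $S_1,\dots,S_{J+1}$ of $s$ blocks each; and an index $h\in\{1,\dots,J\}$. Let $U_i$ be the span of the entries of $S_1,\dots,S_i$, and put $U=U_h$ and $U'=U_{h+1}$. When they are defined, let $\ell$ be the $U$-line and $Y$ the $U'$-line through $x$ and $y$. Call $(x,y)$ a \textbf{candidate} if it is wild and
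\begin{enumerate}[label=(\alph*)]
\item the $n_0$ chosen vectors are independent;
\item $|Y|\le\Gamma(r)^{\eps/2}|\ell|$; and
\item each of $S_h$ and $S_{h+1}$ has at least $\eps s/4$ rare blocks, and no two rare blocks of $S_h$ give values of $\lambda$ whose ratio is in $\Lambda$.
\end{enumerate}

\begin{sublemma}\label{candidates}
The probability that $(x,y)$ is wild but not a candidate is at most $3\beta$.
\end{sublemma}

As $X$ is $r$-spread, (a) fails with probability at most $n_0/r\le\beta$. If (a) holds, the $U_i$-lines through $x$ and $y$ form an increasing chain, with sizes between $1$ and $\Gamma(r)$. So (b) fails for at most $2/\eps$ values of $h$, which has probability at most $\beta$. For a wild pair, Chebyshev's inequality and the definition of rarity show that (c) fails with probability at most $16/(\eps s)+s^2/r\le\beta$. Thus \ref{candidates} holds.

Now fix $h$ and the lists. We shall bound the number of candidates. Note that if $u$ is a block of $S_h$ that links a candidate $(x,y)$, then $x$, $y$, and $z(x,y,u)$ lie in three different fibres of $\ell$, and in three different fibres of $Y$.

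Call a $U$-line or $U'$-line \textbf{lopsided} if one of its fibres contains more than a $1-\beta$ fraction of it. A line of size $t$ that is not lopsided has at least $\beta t^2$ ordered pairs in different fibres. Hence, summing over the lines that are not lopsided,
\begin{equation}\label{squares}
\sum_\ell|\ell|^2\le N^2/\beta\qquad\text{and}\qquad\sum_Y|Y|^2\le N^2/\beta.
\end{equation}

\begin{sublemma}\label{lopsided}
At most $24\beta N^2/\eps$ candidates are such that $\ell$ or $Y$ is lopsided.
\end{sublemma}

Fix a block $u$ of $S_h$ and a lopsided line of size $t$, of which $t'$ elements lie outside the largest fibre. If $u$ links a candidate on this line, then two of $x,y,z$ lie outside that fibre. So there are at most $3t'^2$ such candidates. The line has at least $tt'$ ordered pairs in different fibres, and $t'<\beta t$. Thus $u$ links at most $3\beta N^2$ candidates with $\ell$ lopsided, and at most as many with $Y$ lopsided. Each candidate is linked by at least $\eps s/4$ of the $s$ blocks, so \ref{lopsided} follows.

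\begin{sublemma}\label{heavy}
At most $\beta N^2$ candidates are such that $\ell$ is not lopsided and $|\ell|>|Y|/L$.
\end{sublemma}

Fix such a line $\ell$, which determines $Y$, and fix $x\in\ell$. Consider the pairs $(y,u)$ such that $(x,y)$ is a candidate on $\ell$ and $u$ is a block of $S_{h+1}$ that links it. The element $z(x,y,u)$ lies in $Y$. It is the sum of a vector in the span of $U\cup\ell$ and a non-zero vector in the span of $u$. By (a), it determines $u$, and hence $y$. So there are at most $|Y|$ pairs $(y,u)$. It follows that $\ell$ carries at most $4|\ell||Y|/(\eps s)\le4L|\ell|^2/(\eps s)$ candidates. Now \eqref{squares} gives \ref{heavy}.

Let $Y$ be a $U'$-line that is not lopsided. It is a union of $U$-fibres, which we regard as points of a projective space. Map these points into a plane by a general linear map, so that distinct points stay distinct and non-collinear triples stay non-collinear. Give a $U$-fibre $F$ the weight $|F|/|Y|$, and apply Corollary~\ref{weighted}.

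Let $\ell\subseteq Y$ be a $U$-line that meets two $U'$-fibres, is not lopsided, and has $|\ell|\le|Y|/L$. If its image is diffuse, call an element of $\ell$ \textbf{stray} when its image is outside $\Sigma_\ell$. Otherwise, call an element stray when its fibre has size at most $|\ell|/L$; in this case fewer than $\theta|\ell|$ elements are stray. A \textbf{stray pair} is an ordered pair in different fibres of such a line $\ell$ whose first element is stray. By Corollary~\ref{weighted} and \eqref{squares}, there are at most $2\theta N^2/\beta$ stray pairs in all.

\begin{sublemma}\label{stray}
For every candidate $(x,y)$ not counted in \ref{lopsided} or \ref{heavy}, either $x$ or $y$ is stray, or $z(x,y,u)$ is stray for at least $\eps s/8$ blocks $u$ of $S_h$.
\end{sublemma}

Modulo $U$, the vector $z(x,y,u)$ is parallel to $x-\lambda(x,y,u)y$. So $\ell$ has a projective coordinate in which $x$, $y$, and $z(x,y,u)$ are $0$, $\infty$, and $\lambda(x,y,u)$. By (c), the rare blocks of $S_h$ give at least $\eps s/4$ different fibres. If $\ell$ is not diffuse, all but at most $L$ of these fibres consist of stray elements.

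Suppose that $\ell$ is diffuse and neither $x$ nor $y$ is stray. Then $\Sigma_\ell$ is a $GF(q)$-subline through $0$ and $\infty$, and $q\le(|Y|/|\ell|)^2\le\Gamma(r)^\eps$ by (b). Any two other points of $\Sigma_\ell$ have their ratio in $GF(q)$, and so in $\Lambda$. By (c), at most one rare block gives an element that is not stray. This proves \ref{stray}.

For fixed $u$, the map $(x,y)\mapsto(z(x,y,u),x)$ is injective. So the candidates in \ref{stray} number at most $(2+8/\eps)\cdot2\theta N^2/\beta\le\beta N^2$. Altogether, a random pair is wild with probability at most $5\beta+24\beta/\eps\le\eps/2$.
\end{proof}

\begin{corollary}\label{rescale}
For each $j\ge3$ and $\delta,\eps\in(0,1]$, there are $r$ and $\eta>0$ with the following property. Let $\cC$ be a $j$-system with at least $\delta N^j$ members on an $r$-spread set $X$. For each of the following statements, there are $e\in X$ and functions $h_1,\dots,h_j:X\to\F-\{0\}$ that make it true.
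\begin{enumerate}
\item At least $\eta N^{j-1}$ members have $x_0=e$ and $\lambda_i/h_i(x_i)\in\Lambda(\Gamma(r)^\eps)$ for all $i$.
\item At least $\eta\,\Gamma(r)^{-2j\eps}N^{j-1}$ members have $x_0=e$ and $\lambda_i=h_i(x_i)$ for all $i$.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Lemma~\ref{key} with $\min\{\eps,\delta/(2j)\}$ in place of $\eps$, and with each position $i\ge1$ in place of position $1$. At least $\delta N^j/2$ members satisfy its conclusion for every $i$. At least $\delta N^{j-1}/2$ of these share an entry $x_0=e$.

Independently for each $i$ and $x$, choose a uniformly random member $c'$ with $x_0=e$ and $x_i=x$, and put $h_i(x)=\lambda_i(c')$. If there is no such member, put $h_i(x)=1$. There are at most $N^{j-2}$ choices for $c'$, so each of our members satisfies the condition in (i) with probability at least $r^{-j}$. This proves (i). For (ii), take the most frequent tuple of ratios $\lambda_i/h_i(x_i)$ and absorb it into the functions $h_i$.
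\end{proof}

Suppose that $X$ is simple and that $N^{j-1}/K$ members satisfy the condition in (ii). Put $A_i=\{h_i(x)x:x\in X\}$. By fixing the most frequent entries $x_4,\dots,x_j$, we obtain a set $G$ such that
\begin{equation}\label{graph}
G\subseteq A_1\times A_2,\qquad|G|\ge N^2/K,\qquad|\{a+b:(a,b)\in G\}|\le N.
\end{equation}
The last inequality holds because $a+b$ is determined by $x_3$.

\section{Matroids with bounded flats}\label{bounded}

In this section, $X$ is a spread sequence of simple sets. Let $q$ be a fixed prime power such that $GF(q)$ is a subfield of $\F$. A \textbf{$q$-patch} is a pair $(A,H)$, where $H$ is a vector space over $GF(q)$ inside the ambient space and $A\subseteq H$ consists of non-zero multiples of distinct elements of $X$, such that $|A|=\Omega(N)$ and $|H|=O(N)$.

For any subspace $Z$, some coset of $H\cap Z$ in $H$ contains at least $|A||H\cap Z|/|H|$ elements of $A$. Hence
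\begin{equation}\label{Hflats}
|H\cap Z|=O(\Gamma(\dim Z+1)).
\end{equation}
In particular, $X\cup H$ is spread.

\begin{lemma}\label{dilate}
Let $(A,H)$ be a $q$-patch. Suppose that, for some fixed $T$, no rank-$T$ flat of $X$ is $GF(q)$-representable. For each $\eps>0$, there are a constant $r$ and, along a subsequence, scalars $\lambda\in\F-GF(q)$ such that $H\cap\lambda H$ has index $O(\Gamma(r)^\eps)$ in $H$.
\end{lemma}

\begin{proof}
We first show the following.

\begin{sublemma}\label{new_system}
For some $j\ge1$, there is a dense $j$-system on $X\cup H$ with two positions such that, in every member, the entries in these positions lie in $H$ and their coefficients in the linear dependency have ratio outside $GF(q)$.
\end{sublemma}

Call an independent tuple from $H$ \textbf{closed} if its $\F$-span meets $H$ only in its $GF(q)$-span. Suppose that, for some $j\le T$, there are $\Omega(N^j)$ independent $j$-tuples that are not closed, and take the least such $j$. For almost all of these tuples, every proper subtuple is closed. At least half of the vectors of $H$ in the $\F$-span of such a tuple are outside its $GF(q)$-span. Each of these vectors has all of its coefficients non-zero, and has some coefficient outside $GF(q)$. Apply Lemma~\ref{packing} to $H$, and keep the members for which this coefficient is in the most frequent position. This gives \ref{new_system}.

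Otherwise, almost all $T$-tuples from $A$ are independent and closed. By hypothesis, each spans an element of $X$ that is not parallel to a $GF(q)$-combination of its entries. Pass to the most frequent support and reorder. For some $j\ge2$, we obtain $\Omega(N^j)$ closed tuples $(a_1,\dots,a_j)$, each with a chosen element $y=\sum\mu_ia_i$ of $X$ such that all $\mu_i$ are non-zero and $\mu_2/\mu_1\notin GF(q)$. Any $j$ entries of $(y,a_1,\dots,a_j)$ determine its span, which contains exactly $q^j$ vectors of $H$. So they determine the remaining entry in at most $q^j$ ways. A greedy choice now gives \ref{new_system}.

Let $a_1$ and $a_2$ be the two distinguished entries of a member. Replace each $a_i$ by a pair $b_i,b_i'\in H$ with $b_i+b_i'=a_i$, in every way for which $b_1$ and $b_2$ are independent modulo the span of the member. This gives a dense $(j+2)$-system on $X\cup H$. In each dependency, $b_i$ and $b_i'$ have the same coefficient.

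Apply Corollary~\ref{rescale}(ii) to this system, with $b_1$ as the entry $x_0$ and with a sufficiently small exponent. By \eqref{Hflats}, for some constant $r$, we get $\Omega(\Gamma(r)^{-\eps}N^{j+1})$ members in which $b_1$ is fixed and each coefficient is a function of its own entry. Fix the $j$ entries other than $b_1,b_1',b_2'$ in the most frequent way. This leaves $\Omega(\Gamma(r)^{-\eps}N)$ members.

Since $b_2$ is now fixed, so is its coefficient $-\lambda$, and $\lambda\notin GF(q)$. The coefficients of $b_1'$ and $b_2'$ are $-1$ and $-\lambda$, and all other terms of the dependency are fixed. Thus $b_1'+\lambda b_2'$ takes a single value on $\Omega(\Gamma(r)^{-\eps}N)$ pairs from $H^2$. The kernel of $(b,b')\mapsto b+\lambda b'$ on $H^2$ has order $|H\cap\lambda H|$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main_bounded}]
We may assume that $f$ is increasing. Suppose that the theorem fails. By Lemma~\ref{spread}, there is a spread sequence of simple sets $X$ with no classical flat of rank $k$ such that $\Gamma(d)\le f(d)$ for all $d$. We first show that it has a $p$-patch for some prime $p$.

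By Lemma~\ref{first_system} and Corollary~\ref{rescale}(ii), \eqref{graph} holds with $K$ bounded. By Theorem~\ref{bsg}, there is a set $A$ of $\Omega(N)$ multiples of distinct elements of $X$ with $|A+A|=O(|A|)$. By Theorem~\ref{freiman}(i), $A\subseteq P+H$, where $H$ is a finite subgroup, $P$ is a progression of bounded dimension $d$, and $|P+H|=O(N)$.

Each translate of $P$ lies in a subspace of dimension at most $d+2$, so it contains at most $f(d+2)$ elements of $A$. Hence $|H|=\Omega(N)$, and $P+H$ is a union of boundedly many cosets of $H$. One of them, $v+H$, contains $\Omega(N)$ elements of $A$. As $H$ is finite and non-trivial, $\F$ has characteristic $p>0$. By averaging, some affine $GF(p)$-line in $v+H$ contains $\Omega(p)$ elements of $A$. It can contain at most $f(2)$, so $p$ is bounded and we may take it to be fixed. Then $(A\cap(v+H),\,H+GF(p)v)$ is a $p$-patch.

If $(A,H)$ is any $q$-patch, then $A$ contains an affine $GF(q)$-line by Theorem~\ref{fk}, and so $q\le f(2)$. We may therefore choose the largest $q$ for which some subsequence has a $q$-patch $(A,H)$. By Theorem~\ref{gkn}, there is $T$ such that no rank-$T$ flat of $X$ is $GF(q)$-representable. By Lemma~\ref{dilate}, there are scalars $\lambda\notin GF(q)$ such that $H\cap\lambda H$ has bounded index in $H$.

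By \eqref{Hflats}, there is a constant $i$ such that $|H\cap\F v|<q^{i+1}$ for all $v$. The subgroup
\[H_i=H\cap\lambda^{-1}H\cap\dots\cap\lambda^{-i}H\]
has bounded index in $H$, so it contains a non-zero vector $v$. All $GF(q)$-combinations of $v,\lambda v,\dots,\lambda^iv$ lie in $H\cap\F v$. Hence $\lambda$ is algebraic of degree at most $i$ over $GF(q)$. We may assume that it generates a fixed field $GF(q')$, where $q'>q$.

The set $H'=\{u:GF(q')u\subseteq H\}$ is a vector space over $GF(q')$, and $H_i\subseteq H'\subseteq H$. So some coset $u+H'$ contains $\Omega(N)$ elements of $A$. Then $(A\cap(u+H'),\,H'+GF(q')u)$ is a $q'$-patch. This contradicts the choice of $q$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_hereditary}]
Let $f(i)$ be the largest size of a rank-$i$ member of $\mathcal M$. As $\mathcal M$ has members of unbounded rank, Theorem~\ref{main_bounded} shows that, for every $k$, it contains a free matroid, a projective geometry, or an affine geometry of rank $k$. For $k\ge2$, the field of such a geometry has order at most $f(2)$. So one of finitely many families occurs for infinitely many $k$. Since $\mathcal M$ is hereditary, it contains the whole of that family.
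\end{proof}

\section{Triangle-free matroids}\label{triangle}

In this section, $\F$ has a fixed characteristic $p>0$, and implied constants may depend on $p$. We no longer have a bound on $\Gamma(r)$ other than $N$. We compensate by using the polynomial bounds in Theorems~\ref{freiman}(ii) and~\ref{slice}.

\begin{lemma}\label{cosets}
Let $A$, $B$, $G$, and $K$ be as in Theorem~\ref{bsg}, inside a vector space over $GF(p)$. There are a subgroup $H$ of order at most $N$ and vectors $v,v'$ such that at least $K^{-O(1)}N^2$ members of $G$ lie in $(v+H)\times(v'+H)$.
\end{lemma}

\begin{proof}
Let $A'$ be the set of elements of $A$ that are first entries of at least $N/(2K)$ members of $G$. They account for at least $N^2/(2K)$ members. By Theorems~\ref{bsg} and~\ref{freiman}(ii), some coset $v+H$ with $|H|\le N$ contains $K^{-O(1)}N$ elements of $A'$. So the set $G'$ of members of $G$ with first entry in $v+H$ has size at least $K^{-O(1)}N^2$.

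Let $S$ be the set of sums of members of $G'$. For a coset $T$ of $H$, let $g_T$ count the members of $G'$ with second entry in $T$. Then $g_T\le|B\cap T|\,|S\cap(v+T)|$, so $\sum_T\sqrt{g_T}\le N$ by the Cauchy--Schwarz inequality. Hence $|G'|\le N\max_T\sqrt{g_T}$.
\end{proof}

\begin{lemma}\label{find_triangle}
Let $H$ be a finite additive subgroup of a vector space over $\F$, and let $\lambda\in\F-\{0,-1\}$. Let $A$ be a simple set contained in a coset $v+H$. If $|A|>3|H+\lambda H|^{1-\gamma}$, where $\gamma$ is as in Theorem~\ref{slice}, then $A$ contains a triangle.
\end{lemma}

\begin{proof}
For $a\in A$, the triple $(a-v,\ \lambda(a-v),\ -(1+\lambda)(a-v))$ lies in $H+\lambda H$ and sums to zero. By Theorem~\ref{slice}, there are $a,a',a''\in A$, not all equal, with $a+\lambda a'=(1+\lambda)a''$. If two of them were equal, all three would be. So they form a triangle.
\end{proof}

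\begin{proof}[Proof of Theorem~\ref{main_triangle}]
We may assume that $k\ge3$, so a triangle-free classical flat of rank $k$ is free or is isomorphic to $AG(k-1,2)$. Suppose that the theorem fails. By Lemma~\ref{spread}, there is a spread sequence of simple triangle-free sets $X$ with neither of the stated outcomes. By Lemma~\ref{first_system}, it has a dense $j$-system $\cC$ with $j\ge3$.

Let $\eps>0$ be small in terms of $j$ and $p$. Constants in exponents below depend only on $j$ and $p$. By Lemma~\ref{find_triangle}, we reach a contradiction if we find a scalar $\lambda\notin\{0,-1\}$, a subgroup $H$, and a set $A$ of non-zero multiples of distinct elements of $X$, lying in one coset of $H$, such that
\begin{equation}\label{goal}
|A|\ge N^{1-O(\eps)}\qquad\text{and}\qquad|H+\lambda H|\le N^{1+O(\eps)}.
\end{equation}

By Corollary~\ref{rescale}(ii), \eqref{graph} holds with $K=N^{O(\eps)}$. If $p$ is odd, then Lemma~\ref{cosets} gives \eqref{goal} with $\lambda=1$. So assume that $p=2$.

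Call a member $c$ of $\cC$ \textbf{$R$-rigid} if, for each $i\ge1$, at least $N^{j-2}/R$ members agree with $c$ in $x_0$, $x_i$, and $\lambda_i$. Suppose first that, for some constant $R$ and along some subsequence, $\Omega(N^j)$ members are $R$-rigid. The random choice in the proof of Corollary~\ref{rescale}, with $\{1\}$ in place of $\Lambda$, then gives \eqref{graph} with $K$ bounded. By Lemma~\ref{cosets}, $X$ has a $2$-patch $(A,H)$. As $X$ has no classical flat of rank $k$, Theorem~\ref{gkn} gives $T$ such that no rank-$T$ flat is binary. Lemma~\ref{dilate} now gives \eqref{goal}.

We may thus assume that $o(N^j)$ members are $R$-rigid for each constant $R$. The same is then true for some $R$ tending to infinity. After reordering the positions, $\cC$ contains a dense system $\cC_1$ in which each triple $(x_0,x_1,\lambda_1)$ occurs $o(N^{j-2})$ times.

Apply Lemma~\ref{glue} to $\cC_1$. Then apply Corollary~\ref{rescale}(i) to the resulting $(2j-1)$-system, with $x_0^*$ as the distinguished entry. We obtain a family $\mathcal D$ of $\Omega(N^{2j-2})$ members in which $x_0^*$ is fixed. In these members, the coefficient of each other entry is a function of that entry times a \textbf{multiplier} from a fixed set of size at most $N^{2\eps}$. Let $g_0$ and $g_1$ be the functions for the entries $x_0$ and $x_1$. Let $\nu$ denote the multiplier of $x_1$ divided by that of $x_0$.

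Given $x_0$ and $x_1$, the value of $\nu$ determines the coefficient $\lambda_1$ of the first of the two glued circuits. There are then $o(N^{j-2})$ choices for that circuit, and at most $N^{j-2}$ for the second. So $o(N^{2j-4})$ members of $\mathcal D$ share any given $x_0$, $x_1$, and $\nu$. By the Cauchy--Schwarz inequality, there are therefore $\Omega(N^{4j-6})$ ordered pairs of members that agree in $x_0$ and $x_1$ but have different values of $\nu$.

The \textbf{type} of a member consists of its multipliers and its $2j-4$ entries other than $x_0^*,x_0,x_1,x_2$. There are at most $N^{2j-4+O(\eps)}$ types, and a member is determined by its type together with $x_0$ and $x_1$. Hence there are two types, with values $\nu\ne\nu'$, and $N^{2-O(\eps)}$ pairs $(x_0,x_1)$ that occur with both. Let $G$ be the corresponding set of pairs
\[(a,b)=\bigl(g_0(x_0)x_0,\ \nu g_1(x_1)x_1\bigr),\]
and put $\lambda=\nu'/\nu$, so that $\lambda\notin GF(2)$.

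In the member of the first type, $a+b$ is determined by the entry $x_2$. In the member of the second type, the same is true of $a+\lambda b$. So both $a+b$ and $a+\lambda b$ take at most $N$ values on $G$. By Lemma~\ref{cosets}, there is a subgroup $H$ of order at most $N$ such that $N^{2-O(\eps)}$ members of $G$ lie in a product of two cosets of $H$. Let $A$ be the set of their first entries; then $|A|\ge N^{1-O(\eps)}$. Moreover, $a+\lambda b$ is constant on $N^{1-O(\eps)}$ of these members, so $|H\cap\lambda H|\ge N^{1-O(\eps)}$. Thus \eqref{goal} holds, and this contradiction completes the proof.
\end{proof}

\end{document}
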